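\documentclass[11pt]{article}
\usepackage[round]{natbib}
\usepackage{amssymb, amsthm, amsmath, bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\tb}{\bar{\tau}}
\newcommand{\est}{\widehat{\bar{\tau}}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\bt}{\bm{\tau}}
\newcommand{\Yo}{Y^{\mathrm{obs}}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\title{Neymanian Inference for General Assignment Mechanisms without Computing the Sampling Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of the generalized Neymanian decomposition of Mukerjee, Dasgupta and Rubin. For any assignment mechanism, their theorem bounds the sampling variance of a linear unbiased estimator of a treatment contrast and identifies the additivity condition under which the bound is exact. Instead of computing the sampling variance, we estimate a lower bound on the squared contrast and subtract the result from the squared estimate. The argument needs no preliminary lemma and applies to every unbiased estimator, linear or not. The original explicit formulas are recovered in full, and the standard variance estimators for stratified and split-plot experiments follow by substitution. The same reduction extends the minimax property of the Neymanian estimator to competitors of arbitrary functional form.
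\end{abstract}

\section{Introduction}

Since \citet{Neyman1923}, standard errors for randomized experiments have usually been derived in three stages. One computes the sampling variance of the estimator, isolates the terms that cannot be observed, and bounds them by terms that can. Neyman did this for complete randomization. His variance estimator is conservative, and it is unbiased under \emph{strict additivity}, that is, when treatment effects do not vary across units. \citet{Dasgupta2015} carried the program over to $2^K$ factorial experiments.

\citet{MDR2016,MDR2018}, hereafter MDR, allowed arbitrary assignment mechanisms, any number of treatments and all linear unbiased estimators. Their main result (Theorem 2; we use the numbering of the 2016 version) gives a family of variance bounds, each exact under a condition no stronger than strict additivity. The proof is elementary but passes through three layers of coefficients. A lemma expands the cross moments of the estimated treatment means, a first theorem assembles these into the sampling variance, and a final calculation moves part of the squared contrast into the cross-product coefficients.

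Later treatments also start from a formula for the variance. \citet{Middleton2021} and \citet{Harshaw2021} write the variance of a linear estimator as a quadratic form in all the potential outcomes, and add a positive semidefinite matrix that cancels the unobservable entries. \citet{Klosin2026} propose an explicit choice of that matrix for the Horvitz--Thompson (HT) estimator. \citet{CI2026} restate the MDR decomposition for two treatments and the HT estimator. They report an alternative proof of that special case, which is not examined here.

This article omits the computation of the variance. If $\est$ is unbiased for a contrast $\tb$, and $U$ is any statistic, then
\begin{equation}
E\big(\est^{\,2}-U\big)-\var(\est)=\tb^2-E(U). \label{eq:key}
\end{equation}
The right side does not involve $\est$. It is therefore enough to estimate a lower bound on $\tb^2$, and one solution serves all unbiased estimators at once. The device in (\ref{eq:key}) is classical in survey sampling, where the squared estimand can often be estimated without bias; the variance estimator of \citet{HT1952} has this form. The lower bound that we use comes from the splitting of $\tb^2$ in MDR's final calculation. Our contribution is to show that these two ingredients suffice, so that the preliminary lemma and theorem can be dropped, together with the assumption of linearity.

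Section \ref{s:setup} fixes notation. Section \ref{s:main} states the theorem, including MDR's explicit formulas, and Section \ref{s:examples} works out three examples. Section \ref{s:bias} treats minimax bias, and Section \ref{s:discussion} compares the two proofs. All proofs appear in the Appendix, and none relies on a cited result.

\section{Potential outcomes, treatment contrasts and the assignment mechanism} \label{s:setup}

There are $N\ge2$ units and a finite set $Z$ of treatments. The potential outcome of unit $i$ under treatment $z$ is a fixed real number $Y_i(z)$, and $\bm{Y}(z)=(Y_1(z),\ldots,Y_N(z))'$. Given a nonzero function $g$ on $Z$ with $\sum_z g(z)=0$, the unit-level and population-level contrasts are
\[
\tau_i=\sum_z g(z)Y_i(z), \qquad \tb=\frac1N\sum_i\tau_i .
\]
Write $\bt=(\tau_1,\ldots,\tau_N)'$. Sums over $i\ne j$ run over ordered pairs.

Unit $i$ receives treatment $t_i$ and reveals $\Yo_i=Y_i(t_i)$. The assignment $T=(t_1,\ldots,t_N)$ has an arbitrary known distribution that does not depend on the potential outcomes. Put
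\[
\pi_i(z)=\Pr(t_i=z), \qquad \pi_{ij}(z,z^*)=\Pr(t_i=z,\ t_j=z^*) \quad (i\ne j),
\]
and assume, as MDR do, that every $\pi_i(z)$ is positive. A \emph{statistic} is a real function of $T$ and the observed outcomes. It is \emph{unbiased} for a quantity if its expectation equals that quantity for all values of the potential outcomes. For example, the HT estimator $\sum_i g(t_i)\Yo_i/\{N\pi_i(t_i)\}$ is unbiased for $\tb$.

\section{Neymanian inference through the squared contrast} \label{s:main}

\subsection{The variance bound and its estimator}

Following MDR, let $\mathbb{Q}$ be the class of symmetric positive semidefinite (psd) $N\times N$ matrices $\bQ=(q_{ij})$ with zero row sums and with $q_{ii}=1/N^2$ for all $i$. One member is $\bQ_{\mathrm{strict}}=(\bm{I}-\bm{J}/N)/\{N(N-1)\}$, where $\bm{I}$ is the identity matrix and $\bm{J}$ the matrix of ones. For $\bQ\in\mathbb{Q}$ and an unbiased estimator $\est$ of $\tb$, set $d_{ij}=1/N^2-q_{ij}$ and
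\begin{align}
V_{\bQ}&=E\big(\est^{\,2}\big)-\sum_{i\ne j}d_{ij}\,\tau_i\tau_j, \label{eq:V}\\
\widetilde V_{\bQ}&=\est^{\,2}-\sum_{i\ne j}d_{ij}\,\frac{g(t_i)g(t_j)\Yo_i\Yo_j}{\pi_{ij}(t_i,t_j)}. \label{eq:Vtilde}
\end{align}
The denominators in (\ref{eq:Vtilde}) are positive with probability one. Two conditions from MDR will be needed. The \emph{generalized additivity} (GA) condition is
\begin{equation}
\bQ\{\bm{Y}(z)-\bm{Y}(z^*)\}=\bm{0} \quad\text{for all } z,z^*\in Z, \label{eq:GA}
\end{equation}
and the \emph{second-order assignment probability} (SAP) condition is
\begin{equation}
d_{ij}\,g(z)g(z^*)=0 \quad\text{whenever } \pi_{ij}(z,z^*)=0. \label{eq:SAP}
\end{equation}

\subsection{The explicit formulas for linear estimators}

MDR estimate the mean of treatment $z$ by an unbiased statistic $a(T,z)+\sum_{i:\,t_i=z}b_i(T,z)Y_i(z)$, with $a$ and $b_i$ known. Their contrast estimator is thus
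\begin{equation}
\est=c_0+\sum_{i,z}c_i(z)Y_i(z), \label{eq:linear}
\end{equation}
where $c_0=\sum_z g(z)a(T,z)$, and $c_i(z)$ equals $g(z)b_i(T,z)$ if $t_i=z$ and zero otherwise. Their bound is
\begin{equation}
M+\sum_{i,z}\big\{M_i(z)Y_i(z)+M_{ii}(z)Y_i(z)^2\big\}
+\sum_{i\ne j}\sum_{z,z^*}\widetilde M_{ij}(z,z^*)Y_i(z)Y_j(z^*), \label{eq:MDR}
\end{equation}
with constants that, in the present notation, read
\begin{gather*}
M=E(c_0^2), \qquad M_i(z)=2E\{c_0c_i(z)\}, \qquad M_{ii}(z)=E\{c_i(z)^2\},\\
\widetilde M_{ij}(z,z^*)=E\{c_i(z)c_j(z^*)\}-d_{ij}\,g(z)g(z^*).
\end{gather*}
Their estimator $\widehat V_{\bQ}$ keeps $M$ and the observed terms of (\ref{eq:MDR}), dividing each such term by the probability, $\pi_i(z)$ or $\pi_{ij}(z,z^*)$, of observing it.

\subsection{The generalized Neymanian decomposition}

\begin{theorem} \label{thm:main}
Let $\bQ\in\mathbb{Q}$, and for each contrast $\tb$ let $\est$ be any unbiased estimator.
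\begin{enumerate}
\item[(1)] $\var(\est)=V_{\bQ}-\bt'\bQ\bt$.
\item[(2)] $\var(\est)\le V_{\bQ}$.
\item[(3)] Equality holds in (2) for every contrast if and only if the GA condition holds.
\item[(4)] Under the SAP condition, $\widetilde V_{\bQ}$ is unbiased for $V_{\bQ}$.
\item[(5)] If $\est$ has the form (\ref{eq:linear}), then $V_{\bQ}$ equals (\ref{eq:MDR}), and under the SAP condition $\widehat V_{\bQ}$ is also unbiased for it.
\end{enumerate}
\end{theorem}

\begin{remark}
Parts (1)--(3) and (5) give all of MDR's Theorem 2, together with the unbiasedness of their estimator. Part (4) is an addition, and it is what makes the bound usable for nonlinear estimators. MDR state the SAP condition as $\widetilde M_{ij}(z,z^*)=0$ whenever $\pi_{ij}(z,z^*)=0$; the proof of part (5) shows that this is equivalent to (\ref{eq:SAP}).
\end{remark}

\begin{remark}
Strict additivity says that each $\bm{Y}(z)-\bm{Y}(z^*)$ is a constant vector. The GA condition asks only that it lie in the null space of $\bQ$, which contains the constant vectors. As MDR observe, the two conditions agree for $\bQ_{\mathrm{strict}}$, and the GA condition is strictly weaker when $\bQ$ has rank below $N-1$.
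\end{remark}

\begin{remark} \label{rem:HT}
For the HT estimator, $\widetilde V_{\bQ}=\widehat V_{\bQ}$. Indeed, $c_0=0$, and $c_i(z)$ is constant on the event $t_i=z$. Dividing $E\{c_i(z)^2\}$ by $\pi_i(z)$, or $E\{c_i(z)c_j(z^*)\}$ by $\pi_{ij}(z,z^*)$, therefore returns the corresponding coefficient in $\est^{\,2}$.
\end{remark}

\subsection{Sampling covariance}

Consider two contrasts with unit-level vectors $\bt_{[l]}=(\tau_{l1},\ldots,\tau_{lN})'$ and unbiased estimators $\est_l$, $l=1,2$. Since $d_{ii}=0$, we have $\sum_{i\ne j}d_{ij}\tau_{1i}\tau_{2j}=\tb_1\tb_2-\bt_{[1]}'\bQ\bt_{[2]}$, and hence
\[
\cov(\est_1,\est_2)=\Big\{E(\est_1\est_2)-\sum_{i\ne j}d_{ij}\,\tau_{1i}\tau_{2j}\Big\}-\bt_{[1]}'\bQ\bt_{[2]}.
\]
The proof of part (4) applies unchanged to the term in braces, once $\est^{\,2}$ is replaced by $\est_1\est_2$ and $g(\cdot)g(\cdot)$ by $g_1(\cdot)g_2(\cdot)$ in (\ref{eq:Vtilde}) and (\ref{eq:SAP}).

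\section{Examples for specific assignment mechanisms} \label{s:examples}

The designs and matrices below are those of MDR, and the resulting estimators are known. They are included to show that the shorter proof also shortens the applications. Throughout, $\est$ is the HT estimator, so Remark \ref{rem:HT} applies.

We use one elementary identity. Let numbers $x_u$ be divided into groups, where group $k$ has size $r_k\ge2$, mean $\bar x_k$ and variance $s_k^2$ with divisor $r_k-1$. Let $k(u)$ be the group of $u$, and let $\delta$ indicate that the two members of a pair are in the same group. Then
\begin{equation}
\Big(\sum_k\bar x_k\Big)^2-\sum_{u\ne v}\frac{x_ux_v}{r_{k(u)}\{r_{k(v)}-\delta\}}=\sum_k\frac{s_k^2}{r_k}. \label{eq:groups}
\end{equation}
This holds because the products from different groups cancel, while group $k$ leaves $(\sum_{u:\,k(u)=k}x_u^2-r_k\bar x_k^2)/\{r_k(r_k-1)\}$.

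\bigskip

\noindent\textbf{Example 1: Stratified assignment.} Stratum $h$ has $N_h$ units and weight $w_h=N_h/N$. The strata are randomized completely and independently, with $r_h(z)\ge2$ units of stratum $h$ receiving $z$. For $i\ne j$, take $q_{ij}=-1/\{N^2(N_h-1)\}$ within stratum $h$ and $q_{ij}=0$ across strata. Group the units by stratum and treatment. For $i$ in stratum $h$ and $j$ in stratum $h^*$, whether or not $h=h^*$,
\[
\frac{d_{ij}}{\pi_{ij}(z,z^*)}=\frac{w_hw_{h^*}}{r_h(z)\{r_{h^*}(z^*)-\delta\}}.
\]
Thus (\ref{eq:Vtilde}) is the left side of (\ref{eq:groups}) with $x_i=w_hg(t_i)\Yo_i$, and
\[
\widetilde V_{\bQ}=\sum_{h,z}w_h^2\,g(z)^2\,\frac{s_h^2(z)}{r_h(z)},
\]
where $s_h^2(z)$ is the sample variance of the outcomes observed under $z$ in stratum $h$. With one stratum, $\bQ=\bQ_{\mathrm{strict}}$ and this is Neyman's estimator.

\bigskip

\noindent\textbf{Example 2: Split-plot assignment.} There are $H$ whole-plots of $N_0$ units each, and $z=z_1z_2$. Complete randomization gives level $z_1$ to $r_1(z_1)\ge2$ whole-plots. Independently within each whole-plot, it gives level $z_2$ to $r_2(z_2)\ge1$ units. Take $q_{ij}=1/N^2$ within a whole-plot, so that $d_{ij}=0$ there, and $q_{ij}=-1/\{N^2(H-1)\}$ otherwise. Group the whole-plots by their level $z_1$. For units in different whole-plots the second-order probabilities are positive, so the SAP condition holds, and
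\[
\frac{d_{ij}}{\pi_{ij}(z,z^*)}=\frac{1}{r_1(z_1)\{r_1(z_1^*)-\delta\}\,r_2(z_2)\,r_2(z_2^*)}.
\]
For a whole-plot $h$ at level $z_1$, let $x_h=\sum_{z_2}g(z_1z_2)\bar y_h(z_2)$, where $\bar y_h(z_2)$ is its mean observed outcome at level $z_2$. Then (\ref{eq:groups}) gives $\widetilde V_{\bQ}=\sum_{z_1}s_{z_1}^2/r_1(z_1)$, where $s_{z_1}^2$ is the sample variance of the $x_h$ at level $z_1$.

\bigskip

\noindent\textbf{Example 3: Complete randomization with two halves.} Let $r(z)\ge2$ units receive $z$, and divide the population in advance into two halves of equal size. Take $q_{ij}=1/N^2$ within a half and $q_{ij}=-1/N^2$ across halves, so that $d_{ij}$ is $0$ or $2/N^2$. If $L_1(z)$ and $L_2(z)$ are the totals observed under $z$ in the two halves, then (\ref{eq:Vtilde}) reads
\[
\widetilde V_{\bQ}=\est^{\,2}-\frac{4(N-1)}{N}\sum_{z,z^*}\frac{g(z)g(z^*)L_1(z)L_2(z^*)}{r(z)\{r(z^*)-\delta\}},
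\]
with $\delta$ indicating $z=z^*$. MDR reach this expression through a long reduction of their coefficients.

\section{More on bias: Can any estimator improve on the Neymanian worst case?} \label{s:bias}

MDR's Proposition 1 shows that $\bQ_{\mathrm{strict}}$ minimizes the largest eigenvalue $\lambda_{\max}(\bQ)$ over $\mathbb{Q}$. \citet{Klosin2026} obtain a related result for quadratic variance estimators. Because (\ref{eq:key}) holds for every statistic, it also permits a comparison with estimators of any form.

\begin{proposition} \label{prop:minimax}
Let $\est$ be unbiased for $\tb$, and let $\widehat V$ be any statistic such that, for all values of the potential outcomes,
\begin{equation}
\big|E(\widehat V)-\var(\est)\big|\le\lambda\sum_i(\tau_i-\tb)^2. \label{eq:lambda}
\end{equation}
Then $\lambda\ge1/\{N(N-1)\}$. If all second-order assignment probabilities are positive, then $\widetilde V_{\bQ_{\mathrm{strict}}}$ attains this value.
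\end{proposition}

\begin{remark}
When the bias is $\bt'\bQ\bt$ with $\bQ\in\mathbb{Q}$, the least $\lambda$ in (\ref{eq:lambda}) is $\lambda_{\max}(\bQ)$, because $\bQ$ annihilates constant vectors. Proposition \ref{prop:minimax} therefore contains MDR's inequality. Their uniqueness statement within $\mathbb{Q}$ also follows: at equality, $\bQ_{\mathrm{strict}}-\bQ$ is psd with zero diagonal, and so vanishes. The proof uses the standard device of two priors that induce the same distribution of the data. For a related use of random potential outcomes in deriving finite population results, see \citet{Ding2017}.
\end{remark}

\section{Discussion} \label{s:discussion}

The present proof and the original one share a single cancellation, namely $d_{ii}=0$, and the short argument for the case of equality. They differ in what surrounds that cancellation. MDR apply it inside an explicit variance formula, which has to be derived first. Here it is applied to $\tb^2$ alone, and the decomposition, the bound, the GA condition and a conservative estimator all follow without examining the point estimator. Its coefficients enter only in part (5), where one square is expanded to match MDR's notation.

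This is why the result covers nonlinear unbiased estimators, such as the leave-one-out covariate adjustments of \citet{Wu2018} under independent assignment, for which no quadratic variance formula need exist. All statements here concern expectations. Like other estimators of the HT type, $\widetilde V_{\bQ}$ can be negative, and no claim is made about its precision relative to $\widehat V_{\bQ}$ when the two differ.

\section*{Appendix}

\noindent\textbf{Proof of Theorem \ref{thm:main}}

\medskip

\noindent\emph{Parts (1) and (2).} Since $d_{ii}=0$,
\[
\sum_{i\ne j}d_{ij}\tau_i\tau_j=\sum_{i,j}\big(1/N^2-q_{ij}\big)\tau_i\tau_j=\tb^2-\bt'\bQ\bt.
\]
Subtracting this from $E(\est^{\,2})=\var(\est)+\tb^2$ gives $V_{\bQ}=\var(\est)+\bt'\bQ\bt$. The last term is nonnegative because $\bQ$ is psd.

\medskip

\noindent\emph{Part (3).} For psd $\bQ$, that term vanishes exactly when $\bQ\bt=\bm{0}$. Each difference $\bm{Y}(z)-\bm{Y}(z^*)$ with $z\ne z^*$ is the vector $\bt$ of some contrast. Conversely, every $\bt$ equals $\sum_z g(z)\{\bm{Y}(z)-\bm{Y}(z^*)\}$ for any fixed $z^*$. Hence $\bQ\bt=\bm{0}$ for all contrasts if and only if (\ref{eq:GA}) holds.

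\medskip

\noindent\emph{Part (4).} The expectation of the $(i,j)$ summand in (\ref{eq:Vtilde}) is the sum of $d_{ij}g(z)g(z^*)Y_i(z)Y_j(z^*)$ over the pairs $(z,z^*)$ with $\pi_{ij}(z,z^*)>0$. By (\ref{eq:SAP}), including the other pairs adds zero, so this expectation is $d_{ij}\tau_i\tau_j$.

\medskip

\noindent\emph{Part (5).} Square (\ref{eq:linear}) and take expectations, noting that $c_i(z)c_i(z^*)=0$ for $z\ne z^*$. The result is (\ref{eq:MDR}) without the terms in $d_{ij}$. Those terms add up to $-\sum_{i\ne j}d_{ij}\tau_i\tau_j$, so (\ref{eq:MDR}) equals (\ref{eq:V}).

If $\pi_{ij}(z,z^*)=0$, then $c_i(z)c_j(z^*)=0$ with probability one, and so $\widetilde M_{ij}(z,z^*)=-d_{ij}g(z)g(z^*)$. Under (\ref{eq:SAP}), every term of (\ref{eq:MDR}) with a nonzero coefficient is therefore observed with positive probability. Dividing it by that probability when it is observed estimates it without bias. \hfill$\Box$

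\bigskip

\noindent\textbf{Proof of Proposition \ref{prop:minimax}}

\medskip

\noindent Put $U=\est^{\,2}-\widehat V$, so that the bias of $\widehat V$ is $\tb^2-E(U)$ by (\ref{eq:key}). Let $\sigma(z)=1$ if $g(z)\ge0$ and $\sigma(z)=-1$ otherwise, and let $G=\sum_z|g(z)|>0$. Draw $(\epsilon_1,\ldots,\epsilon_N)$ uniformly from $\{-1,1\}^N$, independently of $T$, and consider the populations
\[
\text{(a)}\quad Y_i(z)=\epsilon_i, \qquad\qquad \text{(b)}\quad Y_i(z)=\sigma(z)\epsilon_i.
\]
Given $T$, the vector of observed outcomes is uniform on $\{-1,1\}^N$ in both cases. The average of $E(U)$ over the signs is thus the same in (a) and (b). In (a), $\bt=\bm{0}$, so (\ref{eq:lambda}) forces $E(U)=0$. In (b), $\tau_i=G\epsilon_i$, so the average bias equals the average of $\tb^2$, which is $G^2/N$. The average of $\sum_i(\tau_i-\tb)^2=NG^2-N\tb^2$ is $(N-1)G^2$. Averaging (\ref{eq:lambda}) in (b) now gives $G^2/N\le\lambda(N-1)G^2$, as required.

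If all second-order probabilities are positive, the SAP condition is vacuous. Parts (1) and (4) of Theorem \ref{thm:main} then show that $\widetilde V_{\bQ_{\mathrm{strict}}}$ has bias $\sum_i(\tau_i-\tb)^2/\{N(N-1)\}$. \hfill$\Box$

\small
\begin{thebibliography}{99}

\bibitem[Chattopadhyay and Imbens(2026)]{CI2026}
Chattopadhyay, A. and Imbens, G. W. (2026), ``Neymanian inference in randomized experiments,'' \emph{Journal of Causal Inference}, 14(1); arXiv:2409.12498.

\bibitem[Dasgupta et~al.(2015)]{Dasgupta2015}
Dasgupta, T., Pillai, N. S., and Rubin, D. B. (2015), ``Causal inference from $2^K$ factorial designs by using potential outcomes,'' \emph{Journal of the Royal Statistical Society, Series B}, 77, 727--753.

\bibitem[Ding et~al.(2017)]{Ding2017}
Ding, P., Li, X., and Miratrix, L. W. (2017), ``Bridging finite and super population causal inference,'' \emph{Journal of Causal Inference}, 5; arXiv:1702.08615.

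\bibitem[Harshaw et~al.(2021)]{Harshaw2021}
Harshaw, C., Middleton, J. A., and S\"avje, F. (2021), ``Optimized variance estimation under interference and complex experimental designs,'' arXiv:2112.01709.

\bibitem[Horvitz and Thompson(1952)]{HT1952}
Horvitz, D. G. and Thompson, D. J. (1952), ``A generalization of sampling without replacement from a finite universe,'' \emph{Journal of the American Statistical Association}, 47, 663--685.

\bibitem[Klosin and Roth(2026)]{Klosin2026}
Klosin, S. and Roth, J. (2026), ``Simple standard errors for complicated (quasi-)experimental designs,'' arXiv:2610.12674.

\bibitem[Middleton(2021)]{Middleton2021}
Middleton, J. A. (2021), ``Unifying design-based inference: On bounding and estimating the variance of any linear estimator in any experimental design,'' arXiv:2109.09220.

\bibitem[Mukerjee et~al.(2016)]{MDR2016}
Mukerjee, R., Dasgupta, T., and Rubin, D. B. (2016), ``Causal inference in rebuilding and extending the recondite bridge between finite population sampling and experimental design,'' arXiv:1606.05279.

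\bibitem[Mukerjee et~al.(2018)]{MDR2018}
Mukerjee, R., Dasgupta, T., and Rubin, D. B. (2018), ``Using standard tools from finite population sampling to improve causal inference for complex experiments,'' \emph{Journal of the American Statistical Association}, 113, 868--881.

\bibitem[Neyman(1923)]{Neyman1923}
Neyman, J. (1923), ``On the application of probability theory to agricultural experiments. Essay on principles. Section 9,'' translated in \emph{Statistical Science} (1990), 5, 465--472.

\bibitem[Wu and Gagnon-Bartsch(2018)]{Wu2018}
Wu, E. and Gagnon-Bartsch, J. A. (2018), ``The LOOP estimator: Adjusting for covariates in randomized experiments,'' \emph{Evaluation Review}, 42, 458--488.

\end{thebibliography}
\end{document}
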